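\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\tB{{\widetilde B}}
\def\tZ{{\widetilde Z}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sym}{Sym}

\begin{document}

\title[The size of witness curves]{Pseudosections and the size of witness curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

\subsection{Statement of results}

By \cite{GHS}, a proper family of complex varieties over a smooth curve has a section as soon as its general fiber is rationally connected. Graber, Harris, Mazur and Starr proved a converse in \cite{GHMS}. To state it we use their notion of a pseudosection and a term from \cite{S}. We work over $\C$. The base $B$ is always irreducible, but the total space $X$ need not be. The relative dimension of $X\to B$ is the dimension of the fiber over a general point of $B$, which may be empty.

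\begin{defn}
A \textbf{pseudosection} of $\pi:X\to B$ is a subvariety of $X$ that dominates $B$ with rationally connected general fiber. An irreducible family of nonconstant maps $C\to B$ from smooth irreducible curves is a \textbf{witness family for dimension $d$} if every proper morphism $X\to B$ of relative dimension at most $d$ that has a section over a very general member of the family has a pseudosection.
\end{defn}

\begin{thm}[{\cite[Theorem 1.3]{GHMS}}]\label{old}
For every $B$ and every $d$ there is a witness family for dimension $d$.
\end{thm}

The proof attaches $d+1$ triangles of curves to a witness curve for dimension $d-1$, so the degrees it produces grow at least quadratically in $d$. Starr \cite[Proposition 1.4]{S}, completing an argument sketched in \cite[\S7.3]{GHMS}, showed that no single family serves for all $d$ when $\dim B\geq2$. How fast the curves really have to grow is a question raised in \cite[\S7.3]{GHMS} and again in \cite[Question 1.15]{Q}. In this paper we find the exact order of growth of their degree.

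Let $B\subset\P^r$ be a quasi-projective variety of dimension $n\geq2$ whose closure has degree $b$. (Our questions are birational, so any base can be replaced by such a $B$.) Let $R=\bigoplus R_j$ be the homogeneous coordinate ring of the closure, and fix a projective resolution $\tB$ of the closure. We write
$$
\cH(e)\subset R_e^{\,n-1}
$$
for the dense open set of $(n-1)$-tuples of forms of degree $e$ whose common zero scheme in $\tB$ is a smooth curve $C$. A section of $\pi$ over $C$ means a lifting to $X$ of the part of $C$ lying over $B$. Our main result is

\begin{thm}\label{main}
For each $n\geq2$ there is a constant $c=c(n)>0$ with the following property. Suppose that
$$
b\leq c\,e\qquad\text{and}\qquad d\leq c\,b\,e^n,
$$
and let $\pi:X\to B$ be a proper morphism of relative dimension at most $d$. Then, for every curve $C$ outside a countable union of subvarieties of $\cH(e)$ of codimension greater than $cbe^n$, every section of $\pi$ over $C$ lies in a pseudosection. In particular, $\cH(e)$ is a witness family for dimension $d$.
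\end{thm}

The range of $d$ is optimal up to the value of $c(n)$. Indeed, we will see that $\cH(e)$ is not a witness family for dimension $\dim R_e-2$, and this number is asymptotic to $be^n/n!$. Nor can any other kind of curve do better by more than a constant factor:

\begin{cor}\label{size}
Let $B$ be projective, of dimension $n\geq2$ and degree $b$. For all sufficiently large $d$, and up to factors bounded above and below by positive constants depending only on $n$,
\begin{enumerate}
\item the least degree of the curves in a witness family for dimension $d$ is $b^{1/n}d^{\,1-1/n}$;
\item the least dimension of such a family is $d$;
\item if $B$ is not uniruled, the least genus of the curves in such a family is $d$.
\end{enumerate}
\end{cor}

When the base is a surface we can locate the threshold for $d$ to within a factor of $3/2$.

\begin{thm}\label{surf}
Let $B$ be a projective surface of degree $b$. There is a constant $a$, depending only on $B\subset\P^r$, such that the following hold for all $e\geq6$.
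\begin{enumerate}
\item If $\pi:X\to B$ is proper of relative dimension at most $\frac14be^2-ae$, then every section over a very general member of $\cH(e)$ lies in a pseudosection. For $B=\P^2$ this holds in relative dimension at most $\frac14e^2-2$.
\item There is a proper morphism $X\to B$ of relative dimension at most $\frac38be^2+ae$ that has a section over every member of $\cH(e)$ and has no pseudosection.
\end{enumerate}
\end{thm}

\subsection{Earlier work and method}

The conclusion of Theorem~\ref{main} is in the strong form proposed in \cite[Question 7.1]{GHMS} and \cite[Conjecture 1.2]{GS}. For abelian schemes, results of this form are due to Fakhruddin \cite{F} and to Graber and Starr \cite[Theorem 1.3]{GS}. Qu \cite[Theorem 1.9]{Q} treated smooth families that are finite over an abelian scheme, using curves whose degree is linear in the dimension of the isotrivial factor. The point of Theorem~\ref{main} is that it reaches the correct, sublinear, growth of the degree for arbitrary proper morphisms.

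From \cite{GHMS} we keep two ideas: passing to the relative mrc fibration, and sweeping out a multisection by the sections through fixed points. We do not degenerate the curve or induct on $d$. Instead we study the normal bundle $N$ of a section. A theorem of Campana and P\u aun bounds the degree of $N$, while the deformations of $C$ in $B$ give $N$ many global sections. We show that this forces almost all of these sections into a subbundle of rank $n-1$, and that the corresponding deformations sweep out a rational section.

For this we need a bound, in the spirit of Max Noether's theorem on plane curves, for the sections of a vector bundle on a complete intersection curve. We obtain it by applying Bogomolov's inequality to the kernel of an evaluation map. That technique is familiar from the work of Lazarsfeld \cite{Lz}, Paoletti \cite{P} and Hotchkiss, Lau and Ullery \cite{HLU} on pencils of low degree. On plane curves a sharp bound is due to Feyzbakhsh and Li \cite{FL}, and we use it for Theorem~\ref{surf}.

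\section{Complete intersections and vector bundles}\label{bundles}

Throughout, $x\ll y$ means that $x\leq Ay$ for a constant $A$ depending only on $n$. Let $H$ be the pullback of the hyperplane class to $\tB$. It is big and base point free, and we write $E(j)$ for the twist of a sheaf by $jH$.

Fix a member $C$ of $\cH(e)$. After replacing its equations by general linear combinations, Bertini's theorem gives a flag of smooth varieties
$$
\tB=Y_n\supset Y_{n-1}\supset\dots\supset Y_1=C,
$$
in which $Y_m$ is a divisor of class $eH$ on $Y_{m+1}$. Each $Y_m$ is irreducible, since a nef and big divisor on a smooth projective variety of dimension at least two is connected, and $H^m\cdot Y_m=be^{n-m}$. Negative multiples of $H$ have no sections on any $Y_m$, so
\begin{equation}\label{inj}
R_j\longrightarrow H^0(C,\cO(j))\quad\text{is injective for } j<e.
\end{equation}
We also have
\begin{equation}\label{hilb}
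\dim R_j\geq b\,(j-b)^n/n!\qquad\text{for } j\geq b.
\end{equation}
Indeed, for general linear forms $x_0,\dots,x_n,z$, the elements $1,z,\dots,z^{b-1}$ of $R$ are linearly independent over the polynomial ring $\C[x_0,\dots,x_n]$.

We normalize the degree of a coherent sheaf $E$ on $Y_m$ by setting
$$
\delta(E)=\frac{c_1(E)\cdot H^{m-1}}{H^m},
$$
with the intersection numbers taken on $Y_m$. Thus $\delta(\cO(j))=j$ on every $Y_m$. Slope and semistability always refer to $\delta$. The \textbf{slopes} of a vector bundle $E$ on $C$ are the slopes $t_i$ of its Harder--Narasimhan factors, each repeated according to its rank. We put
$$
\delta^+(E)=\sum_i\max(t_i,0).
$$
This is the largest value of $\delta$ on subsheaves of $E$. A sheaf is \textbf{generically generated} if its global sections span its generic fiber. Every quotient of such a sheaf has $\delta\geq0$.

\begin{lm}\label{rankdrop}
Let $V$ be a finite-dimensional vector space, and let $V\otimes\cO_{Y_m}\to E$ be a surjection onto a torsion-free sheaf of rank $\rho$ with $\delta(E)=\delta$. For every integer $\tau$ with $1\leq\tau\leq e$ there is a subspace $V'\subset V$ such that
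$$
\dim V/V'\leq\rho+4^{n-m}\,b\,\delta\,\tau^{n-1}
$$
and the subsheaf of $E$ generated by $V'$ has rank at most $4^{n-m}\delta/\tau$.
\end{lm}

\begin{proof}
We use descending induction on $m$. Suppose first that $m=n$. Let $\Gamma\subset\tB$ be cut out by $n-1$ general linear forms. It is a smooth irreducible curve with conormal bundle $\cO_\Gamma(-1)^{n-1}$, and $E$ is locally free along it. The bundle $E|_\Gamma$ contains $\cO_\Gamma^\rho$ with colength $b\delta$. Hence $h^0(E|_\Gamma)\leq\rho+b\delta$, and $h^0(E|_\Gamma(-j))\leq b\delta$ for $j\geq1$.

Let $V'$ consist of the elements whose images in $E$ vanish to order at least $\tau$ along $\Gamma$. Then
$$
\dim V/V'\leq\sum_{j=0}^{\tau-1}\binom{j+n-2}{n-2}h^0(E|_\Gamma(-j))\leq\rho+b\delta\tau^{n-1}.
$$
Suppose $V'$ generates a subsheaf of rank $\rho'$. Choose $\rho$ elements of $V$ giving a basis of the generic fiber of $E$, with $\rho'$ of them in $V'$. Their wedge product is a nonzero section of $\det E$ whose order along $\Gamma$ is some $q\geq\rho'\tau$. Its leading term gives a nonzero section of $(\det E)|_\Gamma(-q)$, so $q\leq\delta$. Thus $\rho'\leq\delta/\tau$.

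Now let $m<n$, and write $Y=Y_{m+1}$ and $\iota:D=Y_m\hookrightarrow Y$. Let $F$ be the kernel of $V\otimes\cO_Y\to\iota_*E$. Since
$$
V\otimes\cO_Y(-e)\subset F\subset V\otimes\cO_Y,
$$
the Harder--Narasimhan factors of $F$ have slopes $-es_i$ with $0\leq s_i\leq1$. Let $r_i$ be their ranks. By Grothendieck--Riemann--Roch,
$$
c_1(F)=-\rho D,\qquad \ch_2(F)=\tfrac12\rho D^2-\iota_*c_1(E).
$$
In particular $\sum r_is_i=\rho$.

Bogomolov's inequality holds for the nef and big class $H$ \cite[Theorem 3.2]{La}. Combined with the Hodge index theorem, it says that a semistable torsion-free sheaf $Q$ of slope $\mu$ on $Y$ satisfies
$$
\ch_2(Q)\cdot H^{m-1}\leq\tfrac12\rk(Q)\,\mu^2\,H^{m+1}.
$$
Summing over the factors of $F$ gives $\frac12\rho e^2-e\delta\leq\frac12e^2\sum r_is_i^2$, that is,
$$
\sum r_is_i(1-s_i)\leq2\delta/e.
$$
So if we put
$$
\alpha=\sum_{s_i<1/2}r_is_i,\qquad\beta=\sum_{s_i\geq1/2}r_i(1-s_i),
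$$
then $e(\alpha+\beta)\leq4\delta$.

Let $F_1\subset F$ be the step of the filtration made up of the factors with $s_i<1/2$, and let $G=(V\otimes\cO_Y)/F_1$. The map to $\iota_*E$ factors through $G$, and
$$
\delta(G)=e\alpha,\qquad\rk G=\sum_{s_i\geq1/2}r_i\leq\rho+\beta.
$$
Let $\overline G$ be $G$ modulo torsion, and let $\ell$ be the length of that torsion at the generic point of $D$. Then $\delta(\overline G)+e\ell\leq e\alpha$.

Apply the inductive hypothesis to $\overline G$, and write $a'=4^{n-m-1}$. We obtain a subspace $V'$ of codimension at most
$$
\rho+\beta+a'be\alpha\tau^{n-1}\leq\rho+4a'b\delta\tau^{n-1}
$$
that generates a subsheaf of $\overline G$ of rank $\rho'\leq a'\delta(\overline G)/\tau$. Over the discrete valuation ring $\cO_{Y,D}$, the submodule of $G$ generated by $V'$ can be generated by $\rho'+\ell$ elements. Its image in $E$ therefore has rank at most
$$
\rho'+\ell\leq a'\bigl(\delta(\overline G)+e\ell\bigr)/\tau\leq4a'\delta/\tau,
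$$
where we have used $\tau\leq e$.
\end{proof}

Here is the resulting bound on sections. It is essential for us that the constant does not depend on $e$ or on the rank.

\begin{prop}\label{noether}
There is a constant $A=A(n)$ such that every vector bundle $E$ on $C$, with slopes $t_i$, satisfies
$$
h^0(E)\leq\sum_{t_i\geq0}\bigl(1+Ab(t_i+t_i^n)\bigr)\leq\rk E+Ab\bigl(\delta^+(E)+\delta^+(E)^n\bigr).
$$
\end{prop}

\begin{proof}
For the first inequality we may assume that $E$ is semistable, of rank $\rho$ and slope $t\geq0$. Put $a=4^{n-1}$ and $\tau=\lfloor2at\rfloor+1$. We claim that
$$
h^0(E)\leq\rho\,(1+2at+2abt\tau^{n-1}).
$$
This suffices, because $t\tau^{n-1}\ll t+t^n$.

A globally generated bundle on a curve has $h^0$ at most its rank plus its ordinary degree. Applied to the subsheaf generated by $H^0(E)$, this gives $h^0(E)\leq\rho(1+bte^{n-1})$, which proves the claim if $\tau>e$.

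If $\tau\leq e$, apply Lemma~\ref{rankdrop} repeatedly to get $H^0(E)=V_0\supset V_1\supset\cdots$. Let $\rho_i$ be the rank of the subsheaf generated by $V_i$. That subsheaf has $\delta\leq\rho_it$, so
$$
\dim V_i/V_{i+1}\leq\rho_i(1+abt\tau^{n-1}),\qquad
\rho_{i+1}\leq at\rho_i/\tau\leq\rho_i\min(\tfrac12,at).
$$
Thus $V_i=0$ for large $i$, and $\sum\rho_i\leq\rho\min(2,1+2at)$. Adding up the dimensions of the quotients proves the claim. The second inequality is immediate.
\end{proof}

We next consider bundles that look like the normal bundle of a section over $C$. Let $\varphi:N\to\cO_C(e)^{n-1}$ be a map of vector bundles. We say that $p\in R_{e-i}^{\,n-1}$ \textbf{lifts} to $N(-i)$ if $p|_C$ is the image under $\varphi$ of a global section of $N(-i)$. Let $c_i$ be the codimension in $R_{e-i}^{\,n-1}$ of the subspace of such $p$.

\begin{defn}
For $0<\epsilon<1$, the pair $(N,\varphi)$ is \textbf{$\epsilon$-admissible} if $N$ is generically generated and
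$$
b\leq\epsilon e,\qquad\rk N\leq\epsilon be^n,\qquad c_0\leq\epsilon be^n,\qquad\delta(N)\leq(n-1)e.
$$
\end{defn}

The following form of the base point free pencil trick lets us divide sections of $N$ by polynomials.

\begin{lm}\label{divide}
Let $T=\ker\varphi$, let $N_1\subset N$ be a subsheaf, and put $T_1=T\cap N_1$. Suppose that a subspace $U\subset R_{e-i}^{\,n-1}$ of codimension $\kappa$ lifts to $N_1(-i)$. Then for $0\leq l\leq e-i$, a subspace of $R_{e-i-l}^{\,n-1}$ of codimension at most
$$
2\kappa+h^0(T_1(l-i))
$$
lifts to $N_1(-i-l)$.
\end{lm}

\begin{proof}
Choose a linear lifting $\lambda:U\to H^0(N_1(-i))$, and linear forms $x,y$ with no common zero on $C$. The elements $p$ for which $x^lp$ and $y^lp$ both lie in $U$ form a subspace of codimension at most $2\kappa$. On this subspace we have the linear map
$$
p\longmapsto y^l\lambda(x^lp)-x^l\lambda(y^lp)\in H^0(T_1(l-i)).
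$$
If $p$ is in its kernel, then $\lambda(x^lp)/x^l$ and $\lambda(y^lp)/y^l$ glue to a section of $N_1(-i-l)$ lifting $p$.
\end{proof}

\begin{lm}\label{descend}
For each $\eta\in(0,\frac12]$ there is an $\epsilon=\epsilon(n,\eta)>0$ with the following property. Suppose that $(N,\varphi)$ is $\epsilon$-admissible and that $T=\ker\varphi$ satisfies $\delta^+(T)\leq\epsilon e$. Then $N$ has a subsheaf isomorphic to $\cO_C(j)^{n-1}$, where $j=\lceil(1-\eta)e\rceil$.
\end{lm}

\begin{proof}
It is enough to show that $c_j<\dim R_{e-j}$. For then each of the $n-1$ summands of $R_{e-j}^{\,n-1}$ contains a nonzero element that lifts to $N(-j)$, and by \eqref{inj} the lifts are generically independent. For small $\epsilon$, \eqref{hilb} gives
\begin{equation}\label{target}
\dim R_{e-j}\geq b(\eta e/2)^n/n!.
\end{equation}

We begin by choosing a scale. Let $K$ be a large integer, and assume $\epsilon\leq2^{-K-1}$, so that $e\geq2^{K+1}$. The interval $(e/2^{K+1},e/2]$ contains exactly $K$ powers of two. If $\tau$ runs over the powers of two, then for every $t\geq0$ we have
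$$
\sum_\tau\frac{\min(t,\tau)^n}{\tau}=\sum_{\tau\leq t}\tau^{n-1}+\sum_{\tau>t}\frac{t^n}{\tau}\leq4t^{n-1}.
$$
The slopes $t_i$ of $N$ are nonnegative and have sum at most $ne$, so $\sum t_i^{n-1}\leq(ne)^{n-1}$. Hence one of our $K$ values of $\tau$ satisfies
\begin{equation}\label{theta}
\Theta:=\sum_i\min(t_i,\tau)^n\ll\tau e^{n-1}/K.
\end{equation}

Next we bound $c_\tau$. Let $N_1$ be the step of the Harder--Narasimhan filtration of $N$ containing the slopes $t_i\geq\tau$, so that $\tau^n\rk N_1\leq\Theta$. By Proposition~\ref{noether} and the inequality $e\leq\epsilon e^n$,
$$
h^0(N/N_1)\ll\rk N+be+b\Theta\ll\epsilon be^n+b\Theta.
$$
A subspace of $R_e^{\,n-1}$ of codimension at most $c_0+h^0(N/N_1)$ lifts to $N_1$. The bundle $T_1=T\cap N_1$ has $\delta^+(T_1)\leq\epsilon e$. If its slopes are $u_i$, the same proposition gives
$$
h^0(T_1(\tau))\ll b\sum_i\bigl(\tau+\max(u_i,0)\bigr)^n\ll b\tau^n\rk N_1+b(\epsilon e)^n\leq b\Theta+\epsilon be^n.
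$$
By Lemma~\ref{divide}, then,
$$
c_\tau\ll b\Theta+\epsilon be^n.
$$

Finally we pass from $\tau$ to $j$. Proposition~\ref{noether} gives $h^0(T)\ll\epsilon be^n$. For $0\leq l\leq\min(i,e-i)$, Lemma~\ref{divide} applied to $N$ itself gives
$$
c_{i+l}+h^0(T)\leq2\bigl(c_i+h^0(T)\bigr).
$$
Since $\tau\leq j\leq e$, we reach $j$ from $\tau$ in $\lceil\log_2(j/\tau)\rceil$ such steps. Using \eqref{theta}, we find that
$$
c_j\leq\frac{2e}{\tau}\bigl(c_\tau+h^0(T)\bigr)\ll\Bigl(\frac1K+2^K\epsilon\Bigr)be^n.
$$
Choosing first $K$ and then $\epsilon$, in terms of $n$ and $\eta$ only, makes $c_j$ smaller than the right side of \eqref{target}.
\end{proof}

Applying this lemma twice removes the hypothesis on $T$.

\begin{prop}\label{concentrate}
For each $\eta>0$ there is an $\epsilon>0$, depending only on $n$ and $\eta$, such that for every $\epsilon$-admissible pair $(N,\varphi)$ there is a subbundle $F\subset N$ of rank $n-1$ with
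$$
h^0(N/F)\leq\eta be^n.
$$
\end{prop}

\begin{proof}
Take a small $\eta_1>0$. In the notation of Lemma~\ref{descend}, put $\epsilon_1=\epsilon(n,\eta_1)$ and $\eta_2=\epsilon_1/n$, and let $\epsilon$ be the least of $\eta_1$, $\epsilon_1$ and $\epsilon(n,\eta_2)$.

Let $T^+\subset T$ be the step of the Harder--Narasimhan filtration containing the positive slopes. It is a subbundle of $N$. The induced map $N/T^+\to\cO_C(e)^{n-1}$ is again $\epsilon$-admissible, and its kernel has $\delta^+=0$. By Lemma~\ref{descend}, $N/T^+$ has a subsheaf with $\delta\geq(n-1)(1-\eta_2)e$. Since $N/T^+$ is generically generated, $\delta(N/T^+)$ satisfies the same lower bound. Therefore
$$
\delta^+(T)=\delta(N)-\delta(N/T^+)\leq(n-1)\eta_2e\leq\epsilon_1e.
$$

We can now apply Lemma~\ref{descend} to $N$, with $\eta_1$ in place of $\eta$. Let $F$ be the saturation of the resulting subsheaf. The bundle $N/F$ is generically generated, so $\delta^+(N/F)=\delta(N/F)\leq(n-1)\eta_1e$. Proposition~\ref{noether} gives $h^0(N/F)\ll\eta_1be^n$, and it remains to take $\eta_1$ small enough.
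\end{proof}

\section{Proof of main theorem}\label{proof}

Let $\pi:X\to B$ be proper of relative dimension at most $d$. Fix a countable algebraically closed field $k\subset\C$ over which $B\subset\P^r$, the resolution $\tB$ and $\pi$ are defined. A complex point of an irreducible $k$-variety is \textbf{$k$-generic} if it lies on no proper closed $k$-subvariety. Very general points are $k$-generic. A dominant map defined over $k$ takes $k$-generic points to $k$-generic points and is smooth at them.

For $f\in\cH(e)$, let $S_0$ be the smallest closed $k$-subvariety of $\cH(e)$ containing $f$, and let $\kappa(f)$ be its codimension. The exceptional set in Theorem~\ref{main} will be the set of $f$ with $\kappa(f)>cbe^n$. It is a countable union of subvarieties of the required codimension.

Let $C$ be the curve defined by $f$, and assume from now on that
\begin{equation}\label{kappa}
\kappa(f)<\dim R_{e-1}.
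\end{equation}
The normal bundle of $C$ in $\tB$ is $\cO_C(e)^{n-1}$, and the first-order deformation of $C$ given by a vector in $T_fS_0\subset R_e^{\,n-1}$ is, up to sign, its restriction to $C$. Let $x$ be a general linear form. By \eqref{kappa}, $T_fS_0$ contains a nonzero element of $xR_{e-1}$ in each summand, and by \eqref{inj} these elements generically generate the normal bundle. So the curves parametrized by $S_0$ sweep out $\tB$. In particular $C$ meets the part of $\tB$ over $B$.

Now let $s$ be a section of $\pi$ over $C$. It is defined over a finitely generated extension of $k(f)$. Hence there are a smooth irreducible $k$-variety $S$, a $k$-generic point $t\in S$, and a dominant $k$-morphism $S\to S_0$ taking $t$ to $f$, with the following property. If $\cC\to S$ is the pulled back family of curves, then $s$ is the restriction to $\cC_t=C$ of a rational map $\cC\dashrightarrow X$ over $B$, defined over $k$.

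Let $X'$ be the closure of the image of this map. It is irreducible, it dominates $B$, and its dimension is at most $n+d$. On a suitable smooth projective birational model $X''$ of $X'$, the relative mrc fibration \cite[IV.5]{K} is given by morphisms
$$
X''\xrightarrow{\ \phi\ }W\longrightarrow\tB,
$$
with $W$ smooth and projective and everything defined over $k$. (If the fibers over $\tB$ are disconnected, we form the fibration over the Stein factorization.) The general fiber of $\phi$ is rationally connected. By \cite{GHS}, the components of the general fiber of $W\to\tB$ are not uniruled.

We obtain a dominant rational map $\sigma:\cC\dashrightarrow W$. Its indeterminacy locus has codimension at least two, so after shrinking $S$ over $k$ we may assume that $\sigma$ is a morphism. It embeds $C$ in $W$, because $C$ is embedded in $\tB$. Let $N$ be the normal bundle of $C$ in $W$, let
$$
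\varphi:N\longrightarrow N_{C/\tB}=\cO_C(e)^{n-1}
$$
be the natural map, and let $V\subset H^0(N)$ be the image of $T_tS$.

\begin{lm}\label{normal}
In this situation:
\begin{enumerate}
\item $N$ is generically generated by $V$, and $\rk N\leq d+n-1$;
\item a subspace of $R_e^{\,n-1}$ of codimension $\kappa(f)$ lifts to sections in $V$;
\item $\delta(N)\leq(n-1)e$;
\item if $C$ lies on a subvariety $Z\subset W$ mapping birationally to $\tB$, then $s$ lies in a pseudosection of $\pi$.
\end{enumerate}
\end{lm}

\begin{proof}
For very general $x\in C$ the point $(t,x)$ is $k$-generic in $\cC$, so $\sigma$ is smooth there. This gives (1). Part (2) holds because $T_tS\to T_fS_0$ is surjective.

For (3) we use the theorem of Campana and P\u aun \cite[Theorem 1.1]{CP}: a foliation on a projective manifold whose minimal slope with respect to some movable curve class is positive has algebraic leaves, and the closure of a general leaf is rationally connected. The class of $C$ in $W$ is movable. Let $\cF\subset T_W$ be the kernel of the differential of $W\to\tB$, and suppose that $c_1(\cF)\cdot C>0$. Then the maximal destabilizing subsheaf $\cF'\subset\cF$ for this class has slope $\mu>0$. It is closed under the Lie bracket, since $\bigwedge^2\cF'$ modulo torsion is semistable of slope $2\mu$ and so has no nonzero map to $\cF/\cF'$. The theorem now shows that the fibers of $W\to\tB$ are uniruled, a contradiction. Hence $c_1(\cF)\cdot C\leq0$.

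The sheaf $T_W/\cF$ is a subsheaf of full rank in the pullback of $T_{\tB}$. So $K_{W/\tB}+c_1(\cF)$ is effective, and $K_{W/\tB}\cdot C\geq0$. By adjunction, $\deg N=\deg N_{C/\tB}-K_{W/\tB}\cdot C$, which proves (3).

For (4), let $W^0\subset W$ be a dense open $k$-subvariety over which $\phi$ is smooth with rationally connected fibers. For very general $x\in C$, the point $s(x)$ is $k$-generic in $X'$. It therefore lies in the open set where $X'$ and $X''$ are isomorphic, and its image in $W$ lies in $Z\cap W^0$. The variety $\phi^{-1}(Z\cap W^0)$ is irreducible, contains these points, and has rationally connected general fiber over $\tB$. Its birational transform in $X'$ is a pseudosection containing the image of $s$.
\end{proof}

We will construct $Z$ by deforming $C$ with some points held fixed. Let $S_m$ be the $m$-fold fiber product of $\cC$ over $S$, and let $\mathrm{ev}:S_m\to W^m$ be the evaluation map. Suppose that
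$$
u=(t,x_1,\dots,x_m)\in S_m
$$
is $k$-generic, as it is for very general points $x_i\in C$. The fiber of $\mathrm{ev}$ through $u$ is smooth at $u$. Let $S_u$ be its component through $u$, and let $Z_u\subset W$ be the closure of the image of $\cC\times_SS_u$. This is an irreducible variety containing $C$. We write $\tZ_u$ for its canonical resolution, and $V_u\subset V$ for the space of sections vanishing at all the $x_i$.

\begin{lm}\label{sweep}
Let $\rho$ be the rank of the subsheaf of $N$ generated by $V_u$. Then $Z_u$ has dimension $\rho+1$ and is smooth at a general point of $C$. The normal bundle $N_u$ of the lift of $C$ to $\tZ_u$ is a subsheaf of $N$, and $V_u\subset H^0(N_u)$.
\end{lm}

\begin{proof}
A vector in $T_tS$ extends to a vector in $T_uS_u=\ker(d\,\mathrm{ev})$ exactly when the corresponding section of $N$ vanishes at the $x_i$. So the image of $T_uS_u$ in $H^0(N)$ is $V_u$.

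The varieties $S_u$, $Z_u$ and $\tZ_u$ are defined over the algebraic closure $k'$ of $k(\mathrm{ev}(u))$, and $u$ is $k'$-generic in $S_u$. For very general $x\in C$, the point $(u,x)$ is $k'$-generic in $\cC\times_SS_u$, and the differential of the map to $W$ has rank $\rho+1$ there. Thus $\dim Z_u=\rho+1$, and $x$ is a $k'$-generic point of $Z_u$, hence a smooth point. It follows that $C$ lifts to an embedded curve in $\tZ_u$ and that $N_u\to N$ is injective.

The rational map $\cC\times_SS_u\dashrightarrow\tZ_u$ is defined over $k'$. Over the smooth locus of $S_u$ its indeterminacy locus has codimension at least two, so it misses the fiber over $u$. Therefore $T_uS_u\to H^0(N)$ factors through $H^0(N_u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\theta=(4n)^{-n}/n!$ and $\eta=\theta/(4n)$, and let $\epsilon$ be given by Proposition~\ref{concentrate}. Choose $c>0$ with
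$$
c<\theta/4\qquad\text{and}\qquad nc\leq\epsilon.
$$
Put $j=\lceil(1-\frac1{2n})e\rceil$. Since $1+b\leq2ce\leq e/(4n)$, the estimate \eqref{hilb} gives
\begin{equation}\label{room}
\dim R_{e-j}\geq\theta be^n>2(c+n\eta)be^n.
\end{equation}

Suppose that $\kappa(f)\leq cbe^n$. Then \eqref{kappa} holds, by \eqref{room}. Given a section $s$ over $C$, form $W$, $N$ and $V$ as above. By Lemma~\ref{normal}, the pair $(N,\varphi)$ is $\epsilon$-admissible; for the bound on the rank, note that $cbe^n\geq1$. So there is a subbundle $F\subset N$ of rank $n-1$ with
$$
m:=h^0(N/F)\leq\eta be^n.
$$

Choose very general points $x_1,\dots,x_m\in C$ and let $u=(t,x_1,\dots,x_m)$. No nonzero section of $N/F$ vanishes at all of these points. Hence $V_u\subset H^0(F)$, and Lemma~\ref{sweep} shows that $\rk N_u\leq n-1$. On the other hand, $V\cap H^0(F)$ has codimension at most $m$ in $V$, and each $x_i$ imposes at most $n-1$ conditions on it. Thus $V_u$ has codimension at most $nm$ in $V$. It follows that a subspace $U\subset R_e^{\,n-1}$ of codimension at most $(c+n\eta)be^n$ lifts to $N_u$.

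This codimension is less than $\dim R_{e-1}$, so as before $U$ generically generates $\cO_C(e)^{n-1}$. Therefore $N_u$ has rank exactly $n-1$ and $\varphi$ is injective on it. In particular $\dim Z_u=n$, and $\tZ_u\to\tB$ is dominant, of some finite degree $\lambda$. By Lemma~\ref{normal}(4), it remains to prove that $\lambda=1$.

Apply Lemma~\ref{divide} with $N_1=N_u$, $T_1=0$, $i=0$ and $l=j$. By \eqref{room}, each summand of $R_{e-j}^{\,n-1}$ contains a nonzero element that lifts to $N_u(-j)$. So $\cO_C(j)^{n-1}\subset N_u$, and dually $N_u^\vee\subset\cO_C(-j)^{n-1}$.

We now count sections on $\tZ_u$ by their order of vanishing along $C$, as in Hartshorne's treatment of formal functions \cite{H}. For $q\to\infty$,
\begin{align*}
h^0(\tZ_u,qH)&\leq\sum_{i\geq0}h^0\bigl(C,(\sym^iN_u^\vee)(q)\bigr)\\
&\leq\sum_{0\leq i\leq q/j}\binom{i+n-2}{n-2}\bigl(1+(q-ij)be^{n-1}\bigr)\\
&=b\Bigl(\frac ej\Bigr)^{n-1}\frac{q^n}{n!}+O(q^{n-1}).
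\end{align*}
Since $H$ is nef on $\tZ_u$ with $H^n=\lambda b$, the left side is asymptotic to $\lambda bq^n/n!$. Hence
$$
\lambda\leq(e/j)^{n-1}\leq\Bigl(1-\frac1{2n}\Bigr)^{-(n-1)}<2,
$$
and so $\lambda=1$.
\end{proof}

\section{The case of surfaces}

In this section $n=2$, and we prove the first part of Theorem~\ref{surf}. We will replace Proposition~\ref{noether} by an estimate with the correct leading term.

\begin{lm}\label{sharp}
Let $e\geq6$ and let $C$ be a very general member of $\cH(e)$. Every vector bundle $E$ on $C$ with all slopes in $[0,e/2]$ satisfies
$$
h^0(E)\leq\rk E+\gamma\,\delta(E),
$$
where $\gamma=(e+6)/4$ if $B=\P^2$, and $\gamma=b\,(e/4+2A(2)+3)$ in general.
\end{lm}

\begin{proof}
We may assume that $E$ is semistable, of rank $\rho$ and slope $t$. Write $P(t)=(t+1)(t+2)/2$.

Suppose first that $C$ is a smooth plane curve. In our normalization, the theorem of Feyzbakhsh and Li \cite[Theorem 5.5]{FL} states that for $e\geq5$ and $0\leq t\leq(e-3)/2$,
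$$
\frac{h^0(E)}{\rho}\leq
\begin{cases}
P(t)&\text{if } t\geq1,\\[2pt]
\max\Bigl\{3-(1-t)e,\ 1+\dfrac{(e+1)t}{e-t}\Bigr\}&\text{if } t<1.
\end{cases}
$$
Both terms in the maximum are at most $P(t)$. Since $\chi(E)=\rho\,(P(t)-P(e-3-t))$, Serre duality extends the bound $h^0(E)\leq\rho P(t)$ to the range $0\leq t\leq e-3$. This range contains $[0,e/2]$, where $P(t)\leq1+t(e+6)/4$.

For an arbitrary surface, let $g:\tB\to\P^2$ be a general linear projection, and let $C_0\in\cH(e)$ be the preimage of a general plane curve of degree $e$. Suppose that $E_0$ is semistable on $C_0$, of rank $\rho$ and slope $t\in[0,e/2]$. Pullback by a finite map of smooth curves preserves semistability, and in our case it preserves normalized slopes. By adjunction, then, all slopes of $g_*E_0$ are at most $t$. Its rank is $b\rho$, so $h^0(E_0)\leq b\rho P(t)$.

For fixed $\rho$ and $t$, consider the members of $\cH(e)$ carrying a semistable bundle that violates this last inequality. They form a closed set, by boundedness, semistable reduction and semicontinuity of $h^0$; see \cite[Theorems 2.B.1 and 4.3.7]{HL}. This set does not contain $C_0$. So on a very general $C$ we have $h^0(E)\leq b\rho P(t)$ for all $\rho$ and all $t\in[0,e/2]$. If $t\geq1$, this is at most $b\rho t(e/4+3)$. If $t\leq1$, Proposition~\ref{noether} gives $h^0(E)\leq\rho+2A(2)b\rho t$.
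\end{proof}

\begin{proof}[Proof of Theorem~\ref{surf}(1)]
Let $v=\dim R_e-1$. We prove the assertion whenever
\begin{equation}\label{surfcond}
d\leq v-\gamma e-2.
\end{equation}
The right side is $\frac14be^2+O(e)$ in general. For the plane, $v=e(e+3)/2$, and it equals $\frac14e^2-2$.

Let $C$ be very general, so that $\kappa(f)=0$ and Lemma~\ref{sharp} applies. Given a section over $C$, form $W$, $N$ and $V$ as in Section~\ref{proof}. Then $\rk N\leq d+1$, $\delta(N)\leq e$ and $\dim\varphi(V)\geq v$.

If all slopes of $N$ were at most $e/2$, we would have $v\leq d+1+\gamma e$, contrary to \eqref{surfcond}. The slopes are nonnegative and have sum at most $e$. So the first step of the Harder--Narasimhan filtration is a line bundle $F$ with $\delta(F)>e/2$, and the slopes of $Q=N/F$ have sum less than $e/2$. Put
$$
m=h^0(Q)-\rk Q+1,\qquad V_F=V\cap H^0(F).
$$
Lemma~\ref{sharp} gives $h^0(Q)<\rk Q+\gamma e/2$, and therefore
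\begin{equation}\label{VF}
\dim V_F\geq v-h^0(Q)>\gamma e/2+2>m+1.
\end{equation}
Since $v>h^0(Q)$, the map $\varphi$ does not factor through $Q$. Thus it is injective on $F$.

As $Q$ is generically generated, one general point imposes $\rk Q$ conditions on its sections, and no nonzero section vanishes at $m$ general points. Hence the sections in $V$ that vanish at $m$ very general points lie in $F$. The same is true with $m+1$ points, and by \eqref{VF} both spaces of sections are nonzero. By Lemma~\ref{sweep}, the varieties $Z_u$ formed with $m$ and with $m+1$ very general points are surfaces. The inclusion
$$
Z_{(t,x_1,\dots,x_{m+1})}\subset Z_{(t,x_1,\dots,x_m)}
$$
is therefore an equality. Both sides are symmetric in their points, so we can exchange the points one at a time. It follows that, for very general $(x_1,\dots,x_m)$, the surface $Z=Z_u$ does not depend on the $x_i$.

Let $N'\subset F$ be the normal bundle of $C$ in the canonical resolution $\tZ$, and let $V'=V\cap H^0(N')\subset V_F$. For very general $x_1,\dots,x_m$, Lemma~\ref{sweep} shows that $V'$ and $V_F$ have the same nonzero subspace of sections vanishing at these points. It has codimension $m$ in each, so $V'=V_F$. By \eqref{VF} we get $h^0(N')>1+\gamma e/2$, and Lemma~\ref{sharp} forces $\delta(N')>e/2$. In other words, $C^2>be^2/2$ on $\tZ$.

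Since $\varphi$ is injective on $N'$, the map $\tZ\to\tB$ is dominant, say of degree $\lambda$. The Hodge index theorem on $\tZ$ gives
$$
\lambda b\cdot C^2=H^2\cdot C^2\leq(H\cdot C)^2=b^2e^2.
$$
Hence $\lambda<2$, and we conclude by Lemma~\ref{normal}(4).
\end{proof}

\section{Application: the size of witness families}

It remains to construct families with many sections over curves and no pseudosection. The examples in \cite[\S7.3]{GHMS} and \cite{S} are families of hypersurfaces. We will use abelian varieties instead, which makes the absence of pseudosections easy to check. In this section $B$ is projective.

Choose an elliptic curve that is not an isogeny factor of the Albanese variety of $\tB$, and let $J$ be its $m$th power. Then $J$ contains no rational curve, and every rational map $B\dashrightarrow J$ is constant. Consequently, \emph{if $X$ is finite over $B\times J$, every pseudosection of $X\to B$ is a rational section with constant image in $J$.} Moreover, if $M$ is a very ample line bundle on $J$, then $m+1$ general sections of $M^{2}$ define a finite surjective morphism $J\to\P^m$.

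\begin{prop}\label{example}
Let $Y$ be an irreducible projective variety of dimension $m$, and let $I\subset B\times Y$ be a closed subset whose fibers $I_y$ all have dimension at most $q<n$. Then there is a proper morphism $X\to B$ of relative dimension at most $m+q-n$ that has no pseudosection, but has a section over every curve contained in some $I_y$.
\end{prop}

\begin{proof}
Choose a finite morphism $Y\to\P^m$, and put $Y'=Y\times_{\P^m}J$ and $X=I\times_YY'$, with their reduced structures. Then $X$ is finite over $B\times J$, and $\dim X\leq m+q$. Any point of $Y'$ over $y$ gives a section over $I_y$. A pseudosection would have constant image in $J$, hence in $Y'$, and this would force $I_y=B$ for some $y$.
\end{proof}

Taking for $I$ the universal hypersurface section of degree $e$, we obtain the

\begin{cor}\label{hyp}
A family of curves, each of which lies in the zero locus of a nonzero element of $R_e$, is not a witness family for dimension $\dim R_e-2$. In particular this applies to $\cH(e)$.
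\end{cor}

\begin{proof}[Proof of Corollary~\ref{size}]
For the upper bounds, let $e$ be the least integer with $d\leq cbe^n$. If $d$ is large then $b\leq ce$ and $be^n\ll d$, and Theorem~\ref{main} shows that $\cH(e)$ is a witness family. Its members have degree $be^{n-1}\ll b^{1/n}d^{\,1-1/n}$. For large $d$ its dimension is $\ll be^n$, and by adjunction so is the genus of its members.

For the lower bound in (1), let $e$ be the largest integer with $\dim R_e\leq d+2$. As $d\to\infty$ we have $\dim R_e\sim d$ and $e\sim(n!\,d/b)^{1/n}$. A curve of degree $D$ has $h^0(\cO(e))\leq eD+1$, so some nonzero element of $R_e$ vanishes on it if $eD+1<\dim R_e$. By Corollary~\ref{hyp}, the curves in a witness family must satisfy
$$
D\geq\frac{\dim R_e-1}{e}\sim\Bigl(\frac{b}{n!}\Bigr)^{1/n}d^{\,1-1/n}.
$$

For (2), consider the image curves of the general members of a witness family. Let $Y$ be the closure of this set of curves in the Chow variety of $B$, and let $m=\dim Y$. Proposition~\ref{example} with $q=1$ shows that $m+1-n>d$. So the family has dimension at least $m\geq d+n$.

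For (3), note that the curves of a witness family cover a dense subset of $B$. Otherwise the inclusion of the closure of their union would be a morphism with a section over every member and no pseudosection. Let $C$ be the normalization of a general image curve, and let $g$ be its genus, which is at most that of the members of the family. Let $N$ be the normal sheaf of $C\to\tB$ modulo torsion. It is generically generated. The tangent space to $Y$ injects into $H^0(N)$, since along an integral curve of the kernel the image curve would not move. If $B$ is not uniruled, then $K_{\tB}\cdot C\geq0$ by \cite{MM}, so $\deg N\leq2g-2$. Hence
$$
d+n\leq m\leq h^0(N)\leq(n-1)+(2g-2),
$$
which gives $g\geq(d+3)/2$.
\end{proof}

Extracting a square root saves a fixed proportion of the dimension in Corollary~\ref{hyp}.

\begin{proof}[Proof of Theorem~\ref{surf}(2)]
Let $l=\lceil e/2\rceil$, and let $\Sigma\subset\P(R_{2l})$ be the set of forms that are squares of sections of $lH$ on $\tB$. It is a proper closed subset of dimension at least $\dim R_l-1$. Choose a linear space $\Lambda\subset\P(R_{2l})$ disjoint from $\Sigma$, of dimension
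$$
m=\dim\P(R_{2l})-\dim\Sigma-1\leq\dim R_{2l}-\dim R_l-1=\tfrac38be^2+O(e).
$$
Projection from $\Lambda$ maps $\Sigma$ onto $\P^{\dim\Sigma}$. So every form in $R_{2l}$ that is not a square can be written as $h^2-g$, with $h\in H^0(\tB,lH)$ and $[g]\in\Lambda$.

Take $J\to\Lambda\cong\P^m$ as above. The universal form over $\Lambda$ pulls back to a section of $\cO(2l)\boxtimes M^2$ on $B\times J$. Let $X$ be the double cover obtained by taking its square root. It has relative dimension $m$ over $B$. A pseudosection would give a rational square root of some $g$ with $[g]\in\Lambda$. This square root would be regular on $\tB$, contradicting $\Lambda\cap\Sigma=\emptyset$.

Now let $C\in\cH(e)$ have equation $f$, and let $x$ be a general linear form. The form $x^{2l-e}f$ vanishes to order one along $C$, so it is not a square, and we can write it as $h^2-g$. A point of $J$ over $[g]$, together with the square root $h|_C$ of $g|_C$, gives a section of $X$ over $C$.
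\end{proof}

\section{Further questions}

We have found the order of growth of witness curves, but not the leading constant. The constant $c(n)$ can be computed from our proof and is very small. Let $d_B(e)$ be the largest $d$ for which $\cH(e)$ is a witness family for dimension $d$.

\begin{ques}
Does $d_B(e)/\dim R_e$ converge as $e\to\infty$, and if so, does the limit depend only on the dimension of $B$?
\end{ques}

By Theorem~\ref{main} and Corollary~\ref{hyp}, all limit points of this ratio lie between $n!\,c(n)$ and $1$. For surfaces, Theorem~\ref{surf} places them between $1/2$ and $3/4$.

\begin{thebibliography}{GHMS}

\bibitem[CP]{CP} F. Campana, M. P\u aun, {\it Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES {\bf 129} (2019), 1--49.

\bibitem[F]{F} N. Fakhruddin, {\it Restriction of sections of abelian schemes}, arXiv:math/0310405.

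\bibitem[FL]{FL} S. Feyzbakhsh, C. Li, {\it Higher rank Clifford indices of curves on a K3 surface}, Selecta Math. {\bf 27} (2021); arXiv:1810.10825.

\bibitem[GHMS]{GHMS} T. Graber, J. Harris, B. Mazur, J. Starr, {\it Rational connectivity and sections of families over curves}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 38} (2005), 671--692.

\bibitem[GHS]{GHS} T. Graber, J. Harris, J. Starr, {\it Families of rationally connected varieties}, J. Amer. Math. Soc. {\bf 16} (2003), 57--67.

\bibitem[GS]{GS} T. Graber, J. Starr, {\it Restriction of sections for families of abelian varieties}, in {\em A Celebration of Algebraic Geometry}, Clay Math. Proc. 18, AMS (2013), 311--327.

\bibitem[H]{H} R. Hartshorne, {\it Cohomological dimension of algebraic varieties}, Ann. of Math. {\bf 88} (1968), 403--450.

\bibitem[HLU]{HLU} J. Hotchkiss, C. C. Lau, B. Ullery, {\it The gonality of complete intersection curves}, J. Algebra {\bf 560} (2020), 579--608.

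\bibitem[HL]{HL} D. Huybrechts, M. Lehn, {\em The Geometry of Moduli Spaces of Sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[K]{K} J. Koll\'ar, {\em Rational Curves on Algebraic Varieties}, Ergebnisse der Math. 32, Springer-Verlag, Berlin, 1996.

\bibitem[La]{La} A. Langer, {\it Semistable sheaves in positive characteristic}, Ann. of Math. {\bf 159} (2004), 251--276.

\bibitem[Lz]{Lz} R. Lazarsfeld, {\it Lectures on linear series}, in {\em Complex Algebraic Geometry (Park City, 1993)}, AMS (1997), 161--219.

\bibitem[MM]{MM} Y. Miyaoka, S. Mori, {\it A numerical criterion for uniruledness}, Ann. of Math. {\bf 124} (1986), 65--69.

\bibitem[P]{P} R. Paoletti, {\it Free pencils on divisors}, Math. Ann. {\bf 303} (1995), 109--123.

\bibitem[Q]{Q} S. Qu, {\it Pseudo-N\'eron model and restriction of sections}, with an appendix by J. Starr, arXiv:1812.00337.

\bibitem[S]{S} J. Starr, {\it A pencil of Enriques surfaces of index one with no section}, Algebra Number Theory {\bf 3} (2009), 637--652; arXiv:math/0602639.

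\end{thebibliography}
\end{document}
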